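# A short proof of the extension theorem for locally $C^{1,1}$ convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra characterized the 1-jets on an arbitrary subset of $\mathbb R^n$ that have a convex $C^{1,1}_{\rm loc}$ extension with prescribed directions of coercivity. We give a short, self-contained proof of the full theorem, including its extension formulas. The regularity of the extension follows from a single inequality between two of its supporting affine functions.

## 1. The theorem

Fix a linear subspace $X\subseteq\mathbb R^n$ with orthogonal projection $P$, and write $B_R=\{u\in X:|u|\le R\}$. We denote by $\operatorname{conv}(g)$ the largest convex function below $g$. For a differentiable convex function $F$ on $\mathbb R^n$, put
$$X_F=\operatorname{span}\{\nabla F(x)-\nabla F(x'):x,x'\in\mathbb R^n\}.$$
This is the space of directions of coercivity of $F$; see Remark 1.

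Let $E\subseteq\mathbb R^n$ be any nonempty set, and let $f:E\to\mathbb R$ and $G:E\to\mathbb R^n$ be any functions. Put
$$Y=\operatorname{span}\{G(y)-G(z):y,z\in E\},\qquad s=\dim X-\dim Y.$$
When $Y\subseteq X$, a *completion* of $(f,G)$ consists of a set $E^*=E\cup\{p_1,\dots,p_s\}$, with $p_j\notin E$, and of pairs $(t_y,\xi_y)\in\mathbb R\times\mathbb R^n$ for $y\in E^*$, such that $(t_y,\xi_y)=(f(y),G(y))$ on $E$ and
$$\operatorname{span}\{\xi_y-\xi_z:y,z\in E^*\}=X.\tag{1}$$
If $Y=X$, nothing is added and $E^*=E$. We write
$$\ell_y(x)=t_y+\langle\xi_y,x-y\rangle .$$

**Theorem** (Azagra [1, Theorems 1.10 and 2.2]). *The following are equivalent.*

**(a)** *There is a convex $F\in C^{1,1}_{\rm loc}(\mathbb R^n)$ with $F=f$ and $\nabla F=G$ on $E$, and with $X_F=X$.*

**(b)** *$Y\subseteq X$, and there are a completion and numbers $A_k\ge2$, $k=1,2,\dots$, such that*
$$\ell_z(x)\le \ell_y(x)+\tfrac{A_k}{2}|P(x-y)|^2\qquad(y,z\in E^*,\ |Py|\le k,\ |Px|\le4k).\tag{2}$$

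**(c)** *$Y\subseteq X$, and there are a completion and $C^{1,1}_{\rm loc}$ functions $\varphi_y:X\to[0,\infty)$, $y\in E^*$, such that $\varphi_y(Py)=0$, $\nabla\varphi_y(Py)=0$,*
$$M_R:=\sup\{\operatorname{Lip}(\nabla\varphi_y|_{B_R}):y\in E^*,\ |Py|\le R\}<\infty\qquad(R>0),\tag{3}$$
$$\ell_z(x)\le\ell_y(x)+\varphi_y(Px)\qquad(y,z\in E^*,\ x\in\mathbb R^n).\tag{4}$$

*Under* (c), *for every $a>0$, a function as in* (a) *is given by*
$$F=\operatorname{conv}\Big(\inf_{y\in E^*}q_y\Big),\qquad q_y(x)=\ell_y(x)+\varphi_y(Px)+a|P(x-y)|^2.\tag{5}$$
*Under* (b), *if $G$ is bounded, such a function is given by*
$$F=\operatorname{conv}\Big(x\mapsto\inf_{y\in E^*}\big\{\ell_y(x)+\tfrac12(A_{k(y)}+4K+1)|P(x-y)|^2\big\}\Big),\tag{6}$$
*where $K=\sup_{y\in E^*}|\xi_y|$ and $k(y)$ is the least positive integer $k$ with $|Py|\le k$.*

Numbering refers to the arXiv version of [1]. The case $X=Y=\mathbb R^n$ gives Theorems 1.3 and 2.1 there. That version prints (6) with $\sup_E|G|$ in place of $K$. The two agree when no points are added, and Remark 2 shows that the added slopes must otherwise be counted.

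### Previous work

The global $C^{1,1}$ problem was solved by Azagra and Mudarra. Azagra, Le Gruyer and Mudarra [4] then showed that the convex envelope of an infimum of paraboloids is an extension. The only proof of the local theorem that I know is Azagra's [1, §§5.1–5.7]. It uses five ingredients:

1. The structure theorem for convex functions from [2, 5], to transfer the problem to a coercive one on $X$.
2. The global smooth approximation theorem and the smooth maxima of [2], to construct the $\varphi_y$. Azagra notes that smooth approximation and partitions of unity would also serve.
3. Lemmas that localize the infimum in (5) and prove that it is locally Lipschitz and locally semiconcave.
4. A version of the Kirchheim–Kristensen theorem on convex envelopes [9], which builds on Griewank and Rabier [8]. It is proved by taking minimizing sequences of Carathéodory representations and extracting subsequences; see also [7, Theorem 2.3].
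5. The characterization of $C^{1,1}$ convex functions by second differences.

Later, Azagra, Cappello and Hajłasz [3] simplified the application to Lusin approximation, but they quote the lemma in item 4. Cappello [6] recently reproved the regularity of envelopes of coercive $C^{1,\alpha}_{\rm loc}$ functions. His proof also starts from sequences of convex combinations, and it then uses an inner ball characterization of smoothness.

### What is new

We keep formula (5) and replace the proof that it works.

- The lemma of Section 2 replaces items 3–5. It passes directly from the individual functions $q_y$ to a Lipschitz bound for $\nabla F$. It uses no Carathéodory representation, no compactness and no regularity of $\inf_y q_y$.
- The lemma does not require coercivity. We therefore treat every $X$ at once, and item 1 shrinks to an elementary estimate for finitely many affine functions.
- Item 2 is replaced by a one-line formula, which also makes the extension explicit in terms of the $A_k$ when $G$ is unbounded.

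Besides calculus and linear algebra, we use only that a finite convex function on $\mathbb R^n$ is continuous and has a supporting affine function at each point.

## 2. The envelope lemma

**Lemma.** *Let $\mathcal Q$ be a nonempty family of functions $q:\mathbb R^n\to[0,\infty)$, and let $F=\operatorname{conv}(\inf_{q\in\mathcal Q}q)$. Let $T,M>0$, and suppose that*
$$q(x+h)+q(x-h)-2q(x)\le M|h|^2\quad\text{whenever } q\in\mathcal Q,\ q(x)\le2T,\ |h|\le1.\tag{7}$$
*Then $F$ is differentiable on $U=\{F<T\}$, and $\nabla F$ is $4M$-Lipschitz on $U$.*

*Proof.* The function $F$ is finite and convex, so $U$ is open and convex. Take $x_1,x_2\in U$ with $0<r:=|x_1-x_2|\le\frac12$. Let $L_i$ be an affine function supporting $F$ at $x_i$, and put $p=\nabla L_1-\nabla L_2$. The gaps
$$d_1=F(x_1)-L_2(x_1),\qquad d_2=F(x_2)-L_1(x_2)$$
are nonnegative, and
$$d_1+d_2=\langle p,x_1-x_2\rangle\le r|p|.\tag{8}$$

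We claim that $|p|\le4Mr$. Suppose not, and set
$$h=2r\frac{p}{|p|},\qquad \varepsilon=\langle p,h\rangle-M|h|^2=2r|p|-4Mr^2>r|p|.$$
Then every $q\in\mathcal Q$ satisfies
$$L_1+L_2+\varepsilon\le\Big(2+\frac{\varepsilon}{2T}\Big)q\quad\text{on }\mathbb R^n.\tag{9}$$
Indeed, where $q(x)>2T$ this follows from $L_1,L_2\le q$. Where $q(x)\le2T$, the inequalities $L_1,L_2\le q$ and (7) give
$$L_1(x)+L_2(x)+\varepsilon=L_1(x+h)+L_2(x-h)-M|h|^2\le2q(x),$$
and (9) follows because $q\ge0$.

The left side of (9) is affine. By the maximality of $F$, (9) therefore holds with $F$ in place of $q$. At $x_i$ we have $L_1+L_2=2F-d_i$ and $F<T$, so we obtain $d_i\ge\varepsilon/2$. Thus $d_1+d_2\ge\varepsilon>r|p|$, contrary to (8). This proves the claim.

Now (8) gives
$$0\le F(x_2)-L_1(x_2)\le4M|x_2-x_1|^2$$
for all $x_2$ near $x_1$. Hence $F$ is differentiable at each $x_1\in U$, with gradient $\nabla L_1$. The claim is then the required Lipschitz bound for points at distance at most $\frac12$. Subdividing segments gives it on all of $U$. ∎

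For $T=\infty$, this is a form of the classical duality between Lipschitz gradients and strongly convex conjugates. The term $\varepsilon/2T$ in (9) is what localizes the argument.

## 3. Proof of the theorem

### (c) ⇒ (a), with formula (5)

*Step 1: a lower bound.* There are an affine function $\lambda$ and a number $\delta>0$ such that
$$\sup_{z\in E^*}\ell_z(x)\ge\lambda(x)+\delta|Px|\qquad(x\in\mathbb R^n).\tag{10}$$
This is the familiar coercivity of corner functions (compare [2] and [10, Lemma 2.1]), and we include the proof.

By (1), choose a finite nonempty set $Z\subseteq E^*$ such that the differences of the $\xi_z$, $z\in Z$, span $X$. Let $v$ be the mean of these $\xi_z$. The vectors $\xi_z-v$ span $X$ and sum to zero, so $\max_{z\in Z}\langle\xi_z-v,u\rangle>0$ for every nonzero $u\in X$. By homogeneity and compactness of the unit sphere, this maximum is at least $\delta|u|$ on $X$ for some $\delta>0$. Since
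$$\ell_z(x)=\ell_z(0)+\langle v,x\rangle+\langle\xi_z-v,Px\rangle,$$
(10) holds with $\lambda(x)=\min_{z\in Z}\ell_z(0)+\langle v,x\rangle$.

*Step 2: regularity.* By (4) and (10),
$$q_y(x)-\lambda(x)\ge\delta|Px|+a|P(x-y)|^2\ge0.$$
Fix $T>0$. If $q_y(x)-\lambda(x)\le2T$ and $|h|\le1$, it follows that $Py$ and $P(x\pm h)$ lie in $B_R$, where
$$R=1+2T/\delta+\sqrt{2T/a}.$$
By (3) and Taylor's formula, the family $\{q_y-\lambda\}$ therefore satisfies (7) with $M=M_R+2a$. (An empty supremum in (3) is taken to be $0$.) The convex envelope of the infimum of this family is $F-\lambda$. By the lemma, $F$ is differentiable on $\{F-\lambda<T\}$, and
$$\operatorname{Lip}\big(\nabla F|_{\{F-\lambda<T\}}\big)\le4(M_R+2a).\tag{11}$$
Since $T$ is arbitrary, $F\in C^{1,1}_{\rm loc}(\mathbb R^n)$.

*Step 3: interpolation.* By (4), each $\ell_y$ lies below every $q_z$. Hence $\ell_y\le F\le q_y$. Since $q_y-\ell_y$ vanishes at $y$ together with its gradient, we get $F(y)=t_y$ and $\nabla F(y)=\xi_y$ for all $y\in E^*$. In particular $X\subseteq X_F$, by (1).

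For the reverse inclusion, fix $y\in E^*$. On $y+X^\perp$ we have $q_y=\ell_y$, and hence $F=\ell_y$. The tangent plane of $F$ at any point $x$ thus lies below $\ell_y$ on the whole affine subspace $y+X^\perp$. This forces $\nabla F(x)-\xi_y\in X$, so $X_F\subseteq X$.

### (b) ⇒ (c)

Take a smooth, compactly supported function $\chi\ge0$ on $\mathbb R$ with $\chi=1$ on $[-1,0]$. Define
$$w(\tau)=\sum_{k\ge1}A_k\,\chi(\tau-k),\qquad \varphi_y(u)=w\big(|u|^2+|Py|^2\big)\,|u-Py|^2.\tag{12}$$
The sum is locally finite, so $\varphi_y(u)$ is a smooth function of the pair $(u,Py)\in X\times X$. This gives (3). Also $\varphi_y\ge0$, and $\varphi_y$ and its gradient vanish at $Py$.

Given $x$ and $y$, choose $k\ge1$ with $k-1\le|Px|^2+|Py|^2\le k$. Then $|Px|,|Py|\le k$ and $\varphi_y(Px)\ge A_k|P(x-y)|^2$. So (2) implies (4).

### Formula (6)

Assume (b), with $G$ bounded. Then $K<\infty$, because $E^*\setminus E$ is finite. In place of (12), take
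$$\varphi_y(u)=\tfrac12(A_{k(y)}+4K)|u-Py|^2.$$
Only (4) needs checking. If $|P(x-y)|\le1$, then $|Px|\le4k(y)$ and (2) applies. If $|P(x-y)|>1$, we use $\ell_z(y)\le\ell_y(y)$, which is (2) at $x=y$. Since $\xi_z-\xi_y\in X$, it gives
$$\ell_z(x)-\ell_y(x)\le\langle\xi_z-\xi_y,P(x-y)\rangle\le2K|P(x-y)|^2.$$
Thus (c) holds, and (5) with $a=\frac12$ is (6).

### (a) ⇒ (b)

This direction is essentially as in [1]. Clearly $Y\subseteq X_F=X$. Fix $y_0\in E$. The vectors $\nabla F(x)-\nabla F(y_0)$ span $Y$ as $x$ ranges over $E$, and they span $X$ as $x$ ranges over $\mathbb R^n$. Choose points $p_1,\dots,p_s$ whose vectors form a basis of $X$ modulo $Y$. These points lie outside $E$, and $(t_y,\xi_y)=(F(y),\nabla F(y))$ defines a completion.

For $y\in E^*$, the function $H=F-\ell_y$ is nonnegative. Its gradient takes values in $X$, so $H=H\circ P$. Thus $H(Py)=H(y)=0$ is its minimum, and $\nabla H(Py)=0$. Put $A_k=\max\{2,\operatorname{Lip}(\nabla F|_{B_{4k}})\}$. For $Px,Py\in B_{4k}$, the inequality $\ell_z\le F$ and Taylor's formula give
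$$\ell_z(x)-\ell_y(x)\le H(x)=H(Px)\le\tfrac{A_k}{2}|Px-Py|^2.$$
This gives (2) and completes the proof. ∎

## 4. Remarks

**1. The space $X_F$.** In [1], $X_F$ is introduced as the subspace $X$ for which $F=c\circ P+\langle v,\cdot\rangle$, where $v\in X^\perp$ and $c:X\to\mathbb R$ is coercive after subtraction of a linear function. Theorem 1.9 there records that this is the span used above. For differentiable $F$, this can be checked directly.

If $X$ is the span, then $v=(I-P)\nabla F$ is constant, and the decomposition holds with $c=F|_X$. Step 1, applied to the tangent planes of $F$, gives the coercivity. Conversely, such a decomposition puts all differences of gradients in $X$. If $u\in X$ is orthogonal to all of them, then $c$ is affine on $\mathbb Ru$, and coercivity forces $u=0$.

**2. The constant in (6).** Take $n=1$, $X=\mathbb R$, $E=\{6\}$ and $f=G=0$. Add the point $p_1=0$, with $\ell_0(x)=60(5-x)$. Then (2) holds with $A_1=2$ and $A_k=30$ for $k\ge2$, because $\ell_0\ge0$ on $[-4,4]$ and
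$$\ell_0(x)+15x^2=15(x-2)^2+240,\qquad 15(x-6)^2-\ell_0(x)=15(x-4)^2.$$
With $\sup_E|G|=0$ in place of $K$, formula (6) would give
$$F(6)\le-60+\tfrac32\cdot36=-6<f(6).$$
So for arbitrary admissible $A_k$, the added slopes must be counted. The formula as printed in [1] is valid for the larger admissible constants $A_k+4(K-\sup_E|G|)$, since it then coincides with (6).

**3. The estimate.** Once $\lambda$ and $\delta$ in (10) are given, the bound (11) does not involve the dimension. The corresponding bound in [1, Remark 3.2] also depends on a coercivity constant, and it contains factors $n+1$ in both the constant and the radius.

**4. Other moduli.** The same proof gives [1, Theorem 2.3]. Let $\omega$ be a concave, strictly increasing modulus of continuity, and put $\theta(t)=\int_0^t\omega$. That theorem is (a) ⇔ (c) for $C^{1,\omega}_{\rm loc}$, with $\omega$-seminorms in (3) and with $a\,\theta(|P(x-y)|)$ as the last term of $q_y$.

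For necessity, take $\varphi_y=(F-\ell_y)|_X$. For sufficiency, replace $M|h|^2$ by $M|h|\omega(|h|)$ in (7) and in the definition of $\varepsilon$. The proof of the lemma then gives
$$|p|\le2M\omega(2r)\le4M\omega(r)\qquad(0<r\le\tfrac12),$$
and differentiability follows as before.

The gradient $\omega(|u|)u/|u|$ of $\theta(|u|)$ has modulus $3\omega$. Indeed, for $|u|\ge|u'|>0$ and $\rho=|u-u'|$, concavity bounds the difference of the gradients by
$$\omega(|u|)-\omega(|u'|)+\omega(|u'|)\min\{2,\rho/|u'|\}\le3\omega(\rho).$$
Step 2 therefore works with $R=1+2T/\delta+\theta^{-1}(2T/a)$ and $M=2M_R+6a$. Steps 1 and 3 are unchanged.

## References

1. D. Azagra, *Locally $C^{1,1}$ convex extensions of 1-jets*, Rev. Mat. Iberoam. 38 (2022), 131–174; arXiv:1905.02127.
2. D. Azagra, *Global and fine approximation of convex functions*, Proc. London Math. Soc. 107 (2013), 799–824.
3. D. Azagra, A. Cappello and P. Hajłasz, *A geometric approach to second-order differentiability of convex functions*, arXiv:2303.06265.
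4. D. Azagra, E. Le Gruyer and C. Mudarra, *Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces*, J. Funct. Anal. 274 (2018), 3003–3032.
5. D. Azagra and C. Mudarra, *Global geometry and $C^1$ convex extensions of 1-jets*, Anal. PDE 12 (2019), 1065–1099.
6. A. Cappello, *An approximate inner ball condition characterizing $C^{1,\alpha}$ convex bodies*, arXiv:2610.36238.
7. A. Fathi and M. Zavidovique, *Ilmanen's lemma on insertion of $C^{1,1}$ functions*, arXiv:1007.3463.
8. A. Griewank and P. J. Rabier, *On the smoothness of convex envelopes*, Trans. Amer. Math. Soc. 322 (1990), 691–709.
9. B. Kirchheim and J. Kristensen, *Differentiability of convex envelopes*, C. R. Acad. Sci. Paris Sér. I Math. 333 (2001), 725–728.
10. C. Mudarra, *The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions*, arXiv:2602.05642.
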